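\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sz}{\overline{\mathrm{Size}}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Operator Volume Sets the Learning Efficiency of Quantum Neural Network Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Zhang and Zhai conjectured that a quantum neural network learns faster when its architecture gives the readout operator a larger averaged size. We prove a quantitative law of this kind for scrambled input states. The quantity that controls training is the operator volume, whose average is $5/8$ of the operator size summed over all layers. For any layout of two-qubit gates, and any number of samples below an explicit threshold, the volume determines the learning curve of gradient descent with its exact constant. The conjecture therefore holds when sizes are compared at every depth, whereas the final size alone can rank two architectures wrongly by an unbounded factor. We also solve operator growth in the supercube architecture. It scrambles $N$ qubits at depth $\log_{8/5}N$, and no architecture improves on its averaged volume by more than a constant number of layers.
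\end{abstract}

\maketitle

For a wide classical neural network, the speed of training can be computed from the architecture through the neural tangent kernel~\cite{NTK}. One would like a similar design rule for quantum neural networks (QNNs). Building on a link between training and information scrambling~\cite{Shen}, Wu, Zhang and Zhai proposed to rank architectures by the Haar-averaged size of the evolved readout operator~\cite{WZZ}. They conjectured that this size is positively correlated with learning efficiency. Their evidence was a simulation of five architectures on eight qubits, among which the ``supercube'' performed best.

We study the same model. A circuit $\mathcal U$ of two-qubit gates acts on $N$ qubits, with Hilbert space dimension $d=2^N$, and $M=\sigma^r_x$ is measured on one qubit $r$. On a dataset $\{(|\psi^a\rangle,y^a)\}_{a=1}^n$ the readouts are
\begin{equation}
\tilde y^a=\langle\psi^a|\,\mathcal U^\dagger M\mathcal U\,|\psi^a\rangle ,
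\end{equation}
and the gates are trained to lower a loss $\mathcal L$. We ask how the learning curve depends on the layout of the gates, and which layout is best.

Later work has addressed related questions. Losses and gradients have been bounded by out-of-time-ordered correlators~\cite{Garcia}, and initial gradients in arbitrary layouts have been related to a random walk~\cite{Napp}. Training dynamics are understood for very deep or heavily overparameterized circuits~\cite{deep}, and for readouts that sum many local observables with limited light cones~\cite{wide}. Reference~\cite{curse} bounds the tangent kernel from above on random data, and proves convergence for a particular random ansatz under a smoothness assumption on the Jacobian. On the scrambling side, random long-range circuits~\cite{BF} and hypercube circuits~\cite{Hashizume} are known to be fast. Random matchings were recently shown to mix Pauli strings in total variation in depth $O(\log N)$, with an unspecified constant~\cite{PM}. To our knowledge, neither the conjectured link nor the optimality of the supercube has been proved. Our main results are as follows.

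i) We introduce the operator volume and prove that the supercube maximizes its average, up to an additive constant in the depth (Theorem~\ref{thm:size}).

ii) We prove that on scrambled inputs the volume determines the learning curve (Theorem~\ref{thm:learn}). The proof covers a single readout qubit and logarithmic depth, and it does not assume that the kernel stays constant.

iii) We deduce a depth-resolved form of the conjecture, and we give a counterexample to ranking by final size.

Below, $C$, $c$ and the constants in $O(\cdot)$ are universal. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|X\|_p=(\tr|X|^p/d)^{1/p}$.

\medskip
\textit{Architectures.} An architecture is a sequence of $L$ layers, $\mathcal U=U_1\cdots U_L$, numbered from the readout to the input. Each layer consists of gates $u_g\in SU(4)$ on disjoint pairs of qubits, with arbitrary connectivity. A layer is \emph{complete} if it acts on every qubit. Gates outside the light cone of $M$ cancel. We let $\bu=(u_g)$ be the list of the $G$ gates inside it and write $M(\bu)=\mathcal U^\dagger M\mathcal U$.

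Two examples have complete layers. The \emph{brick wall} alternates the two nearest-neighbor pairings of a ring. In the \emph{supercube}, $N=2^k$ qubits carry $k$-bit labels, the readout is at $0$, and layer $l$ pairs the qubits that differ only in bit $l$, counted cyclically.

A gate is moved by $u_g\to u_ge^{iv_g}$, where $v_g=\sum_Pv_{g,P}P$ and $P$ runs over the 15 nontrivial Pauli operators on its pair. For $v\in\mathbb R^{15G}$ we denote the moved list by $\bu e^{iv}$ and set $\partial_vF(\bu)=\frac{d}{ds}F(\bu e^{isv})|_{s=0}$. Coordinate derivatives are written $\partial_\mu$, with $\mu=(g,P)$. The norm $|v|$ defines a bi-invariant metric whose geodesics are $\bu e^{isv}$. One epoch of gradient descent is
\begin{equation}
\bu^{t+1}=\bu^t e^{-i\eta\nabla\mathcal L(\bu^t)} .
\end{equation}

\medskip
\textit{Operator Size.} Expand the readout operator after $l$ layers in Pauli strings,
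$M_l=(U_1\cdots U_l)^\dagger M(U_1\cdots U_l)=\sum_\alpha c^l_\alpha\sigma_\alpha$.
The weights $|c^l_\alpha|^2$ sum to one, and $\mathrm{Size}_l$ is the mean number of non-identity factors under these weights. An overline denotes the average over independent Haar gates. The quantity proposed in Ref.~\cite{WZZ} is $\Sz_L$.

Let $h_l(\alpha)$ count the gates of layer $l$ on whose pair $\sigma_\alpha$ is not the identity. We define the \emph{operator volume}
\begin{equation}
V(\bu)=\sum_{l=1}^LV_l,\qquad V_l=\sum_\alpha|c^l_\alpha|^2h_l(\alpha).
\end{equation}
It counts the gates that the growing operator touches, so $V\le G$.

The volume obeys two identities. The first adapts the familiar relation between size and squared commutators~\cite{RSS}. For a gate $g$ in layer $l$, $\partial_{g,P}M(\bu)$ is a unitary conjugate of $i[M_l,P]$. A string that is nontrivial on the pair anticommutes with exactly 8 of the 15 operators $P$, and each such commutator has squared norm 4. Hence
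\begin{equation}
\sum_\mu\|\partial_\mu M(\bu)\|_2^2=32\,V(\bu). \label{trace}
\end{equation}
For the second, recall that the averaged weights follow a Markov chain~\cite{chain}. A Haar gate leaves the identity on its pair unchanged and replaces any other factor by a uniformly random one of the 15. The new factor has mean size $8/5$. For complete layers this gives
\begin{equation}
\overline V=\frac58\sum_{l=1}^L\Sz_l . \label{volume}
\end{equation}
For incomplete layers the same formula holds with each size counted only on the qubits that the layer acts on.

To compute sizes we use the biased random walk of Ref.~\cite{Dalzell} in the following form. Let $\nu_S$ be the uniform distribution on all strings supported in a set $S$, including the identity. A gate on the pair $e$ fixes $\nu_S$ unless $|S\cap e|=1$, in which case
\begin{equation}
\nu_S\to\tfrac45\,\nu_{S\cup e}+\tfrac15\,\nu_{S\setminus e}. \label{rule}
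\end{equation}
Reading the coefficients as probabilities defines a random set $S_l$ with $S_0=\{r\}$. Only supports matter, so we may start the Pauli chain from a random non-identity operator on $r$, whose law is $\frac43\nu_{\{r\}}-\frac13\nu_\emptyset$. After $l$ layers its law is
\begin{equation}
\tfrac43\,\E\,\nu_{S_l}-\tfrac13\,\nu_\emptyset,\qquad\text{so that}\qquad \Sz_l=\E|S_l| . \label{law}
\end{equation}
By Eq.~\eqref{rule}, $\E|S_l|$ is nondecreasing and grows by at most a factor $8/5$ per layer. Also, $4^{-|S_l|}$ is a martingale with mean $1/4$, so $S_l$ ever becomes empty with probability at most $1/4$. Concavity gives $1-4^{-x}\ge(1-4^{-N})x/N$ on $[0,N]$. Every architecture therefore obeys
\begin{equation}
\Sz_l\le B_l:=\min\Big\{\big(\tfrac85\big)^l,\ \frac{3N}{4(1-4^{-N})}\Big\}. \label{upper}
\end{equation}

The supercube nearly attains this bound at all depths at once. Consider a branching process in which each individual has two children with probability $4/5$ and none otherwise. Its population in generation $j$, multiplied by $(5/8)^j$, converges to a limit $\xi$ with $\E\xi=1$, and the mean square error is $O((5/8)^j)$~\cite{AN}. With $\xi'$ an independent copy, define
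\begin{equation}
\Psi(\lambda)=\tfrac43\big(1-\E\,e^{-3\lambda\xi\xi'/4}\big),\qquad L_*=\log_{8/5}N .
\end{equation}
The function $\Psi$ rises from $0$ to $3/4$. Similar two-sided expressions describe out-of-time-ordered correlators in large-$N$ models~\cite{GKZ}.

\begin{theorem}\label{thm:size}
(a) For the supercube, uniformly in $l$,
\[
\Sz_l/N=\Psi\big((8/5)^{l-L_*}\big)+O(N^{-1/25}).
\]
(b) There is a universal integer $C_0$ such that, for $N=2^k$ and $L\le2^{N/10}$, the supercube with $L+C_0$ layers has $\overline V$ at least as large as every $L$-layer architecture on $N$ qubits.

(c) For the supercube with $L_*\le L\le 2^{N/10}$, and for the brick wall with $L\le N/2$, respectively,
\[
\overline{\big|V-\tfrac{15}{32}N(L-L_*)\big|}=O(N),\qquad
\overline{\big|V-\tfrac{9}{32}L^2\big|}=O(L^{3/2}).
\]
\end{theorem}

The proof is in Appendix A. The scrambling depth $L_*\approx1.475\log_2N$ exceeds the depth $\log_2N$ at which the light cone covers the system. Part (c) shows that a single random initialization already has the averaged volume to leading order, once $L-L_*$ (respectively $L$) is large.

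\medskip
\textit{Learning Efficiency.} In the regression task of Ref.~\cite{WZZ}, the inputs are product states after a long chaotic evolution. We model the evolution by a Haar unitary $W$ and take $|\psi^a\rangle=W|\phi^a\rangle$ with orthonormal $|\phi^a\rangle$. The proofs apply equally to independent Haar states. The labels and the initial gates $\bu^0$ are arbitrary, but are fixed independently of $W$. With $V=V(\bu^0)$, set
\begin{equation}
\gamma=\frac{32\,\eta V}{nd},\qquad \epsilon=\frac{\sqrt{nLG}}{V}. \label{rate}
\end{equation}

We treat the square loss $\frac1{2n}\sum_a(\tilde y^a-y^a)^2$ and the two losses used in Ref.~\cite{WZZ}. These are the absolute error $\frac1n\sum_a|\tilde y^a-y^a|$, for which we put $s_a=\operatorname{sign}y^a$, and the cross-entropy $-\frac1n\sum_a\ln\frac{1+s_a\tilde y^a}{2}$ with class labels $s_a=\pm1$. The training accuracy is the fraction of samples with $s_a\tilde y^a>0$.

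\begin{theorem}\label{thm:learn}
Take any architecture and any $\bu^0$ with $G^7\le d$ and $\epsilon\le c$. With probability at least $1-C\epsilon$ over the inputs, the following hold.

(a) For the square loss, with labels on the scale of the readout, $|y^a|\le d^{-1/2}$, and with $\gamma\le1/2$,
\begin{equation}
\mathcal L_t=\mathcal L_0\,(1-\gamma)^{2t[1+O(\sqrt\epsilon)]}\qquad\text{for all }t\ge0 .
\end{equation}
The length of the training path and the distance from $\bu^0$ to the nearest exact fit both equal $[1+O(\sqrt\epsilon)]\sqrt{nd\mathcal L_0/(16V)}$.

(b) For the absolute error with $|y^a|\ge1/N$, and for the cross-entropy,
\begin{equation}
\mathcal L_0-\mathcal L_t=\gamma t\,[1+O(\sqrt\epsilon)]\qquad\text{whenever }\ \tau:=\sqrt d\,\gamma t\le\epsilon^{-1/4}.
\end{equation}
Moreover, if $n\to\infty$ and $\epsilon\to0$, the training accuracy in (b) is $\Phi(\tau)+o(1)$ in probability, uniformly on this range. Here $\Phi$ is the standard normal distribution function.
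\end{theorem}

The range in (b) covers the whole rise of the accuracy from $1/2$ to $1$. The distance in (a) does not involve $\eta$, so the advantage of a large volume does not depend on the choice of learning rate. Any optimizer with a fixed maximal step length needs a number of steps at least proportional to $V^{-1/2}$.

The theorem rests on one estimate. Let $f_a=\sqrt d\,\tilde y^a$, let $J_{\mu a}=\partial_\mu f_a$, and put $\kappa=32V$. Let $\mathcal B$ be the ball about $\bu^0$ of radius $\rho=\sqrt{n/(\epsilon V)}$.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:learn}, with probability at least $1-C\epsilon$,
\begin{equation}
\|J(\bu)^TJ(\bu')-\kappa I\|\le C\sqrt\epsilon\,\kappa\qquad\text{for all }\bu,\bu'\in\mathcal B. \label{kernel}
\end{equation}
\end{proposition}

We prove this in Appendix B. The passage from a stable kernel to a learning curve follows the classical argument~\cite{NTK}.

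\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Write $f^t=f(\bu^t)$. Since $\E|f^0|^2\le n$, we may assume $|f^0|\le\sqrt{n/\epsilon}$ at a cost $\epsilon$ in probability. A step $v$ changes $f$ by $\int_0^1J(\bu e^{isv})^Tv\,ds$.

(a) Let $R_t=f^t-\sqrt d\,y$, so that $\mathcal L_t=|R_t|^2/(2nd)$ and the step is $-\eta JR_t/(nd)$. While the path stays in $\mathcal B$, Eq.~\eqref{kernel} gives
\[
|R_{t+1}-(1-\gamma)R_t|\le C\sqrt\epsilon\,\gamma|R_t|,
\]
and the step has length $[1+O(\sqrt\epsilon)]\gamma|R_t|/\sqrt\kappa$. These lengths sum to at most $[1+C\sqrt\epsilon]|R_0|/\sqrt\kappa$. This is less than $\rho$ because $|R_0|\le2\sqrt{n/\epsilon}$. By induction the path never leaves $\mathcal B$, the decay law holds, and $\bu^t$ converges to an exact fit. Conversely, $\|J\|\le[1+C\sqrt\epsilon]\sqrt\kappa$ on $\mathcal B$, so no exact fit is closer than $[1-C\sqrt\epsilon]|R_0|/\sqrt\kappa$.

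(b) On $\mathcal B$ we have $|f|\le|f^0|+\sqrt{2\kappa}\,\rho\le9\sqrt{n/\epsilon}\le9\sqrt{\epsilon G}$. Thus $|\tilde y^a|\le9\sqrt\epsilon\,d^{-3/7}<1/N$, and both losses satisfy $n\,\partial\mathcal L/\partial\tilde y^a=-s_a[1+O(\sqrt\epsilon)]$. The first $t$ steps have total length at most $2\tau\sqrt{n/\kappa}<\rho$, so they stay in $\mathcal B$. Summing them with Eq.~\eqref{kernel} gives
\[
|f^t-f^0-\tau s|\le C\sqrt\epsilon\,\tau\sqrt n ,
\]
which yields the formula for the loss. It also shows that $s_af_a^t$ is within $\epsilon^{1/8}$ of $s_af_a^0+\tau$ for all but a fraction $O(\epsilon^{1/4})$ of the samples. The empirical distribution of $s_af^0_a$ tends to the standard normal (Appendix B, Step 2), which gives the accuracy.
\end{proof}

For complete layers and Haar initialization, Eqs.~\eqref{volume} and \eqref{rate} combine into
\begin{equation}
\overline\gamma=\frac{20\,\eta}{n\,2^N}\sum_{l=1}^L\Sz_l . \label{main}
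\end{equation}
An architecture with larger averaged size at every depth thus has a larger mean rate. This is the form in which the conjecture of Ref.~\cite{WZZ} holds. By Theorem~\ref{thm:size}(c), a typical initialization has
\begin{equation}
\frac{n2^N}{\eta}\,\gamma\simeq15N(L-L_*)\ \ \text{(supercube)},\qquad
\frac{n2^N}{\eta}\,\gamma\simeq9L^2\ \ \text{(brick wall)}.
\end{equation}
The condition $\epsilon\ll1$ holds for $n\ll N$ in a supercube of polynomial depth $L\ge2L_*$, and for $n\ll L$ in the brick wall. Whenever $V$ is of order $G$, it reads $n\ll G/L$. This is within a factor of order $L$ of the largest possible range, since Eq.~\eqref{kernel} fails for $n>15G$ by rank counting.

The final size alone does not determine the rate. Let $N=2^k$, let $b$ be a power of two with $b\to\infty$ and $nb^2/N\to0$, and consider two architectures, each with $L=b^2k$ complete layers.

Architecture I applies the first supercube pairing $L-2k+1$ times and then continues as a supercube for $2k-1$ layers. A product of Haar gates is Haar, and each repeated layer has $V_l=1$. So Theorem~\ref{thm:size} gives $\Sz_L\simeq3N/4$ and $V\simeq\frac{15}{32}N(2k-L_*)$.

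Architecture II consists of $b$ disjoint supercubes of $N/b$ qubits each. It has $\Sz_L\simeq3N/(4b)$ and $V\simeq\frac{15}{32}Nbk$.

Both have $\epsilon^2=O(nb^2/N)$ with probability tending to one, so Theorem~\ref{thm:learn} applies. They have the same depth and the same total number of gates. Architecture I has $b$ times the final size, yet architecture II trains about $1.9\,b$ times faster.

\medskip
\textit{Outlook.} On scrambled data, learning efficiency is measured by the area under the curve of operator size against depth. A good architecture therefore scrambles in the layers nearest the readout, and the supercube does so optimally up to a constant number of layers.

Theorem~\ref{thm:learn} concerns the training set. The factor $2^{-N}$ in Eq.~\eqref{main} is the barren plateau of this task~\cite{BP} and is common to all architectures. Polynomially many scrambled samples also give no useful generalization~\cite{curse}. Our estimates are asymptotic, so they do not certify the eight-qubit simulations of Ref.~\cite{WZZ}, and small $\epsilon$ requires many gates per layer on average. Structured inputs such as images weight Pauli strings unequally. Finding the corresponding weighted volume, and its relation to test error, remains open.

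\medskip
\textit{Appendix A: Proof of Theorem~\ref{thm:size}.} We may take $N$ large, since the finitely many small values only affect constants. For the supercube write $p_l=\Sz_l/N$ and $\lambda=(8/5)^l/N$.

\emph{Step 1: a two-sided formula.} Let $\chi_S(\alpha)$ indicate that $\sigma_\alpha$ is nontrivial somewhere on $S$. Acting on functions, a gate of the Pauli chain transforms $\chi_S$ by the same rule \eqref{rule}, because 12 of the 15 factors are nontrivial on a given site. The mean of $\chi_{S'}$ under $\nu_S$ is $1-4^{-|S\cap S'|}$. Split $l=l'+l''$, and let $S'$ be the set process started at a site $z$ and run through layers $l,l-1,\dots,l'+1$. By Eq.~\eqref{law}, the string after $l$ layers is nontrivial at $z$ with probability
\begin{equation}
\tfrac43\,\E\big[1-4^{-|S_{l'}\cap S'_{l''}|}\big], \label{twosided}
\end{equation}
where the two sets are independent.

For $l\le k$, no gate meets two occupied sites. So $|S_l|$ is the branching process defined above, and $p_l=\lambda$.

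For $l=k+j$ with $1\le j\le k$, take $l'=k$ and write sites as $(x,y)$ with $x\in\{0,1\}^j$. The set $S_j$ lies in the slice $y=0$, and $S'_j$ lies in the slice containing $z$. Let $Y$ be the number of values $x$ occurring in both. Layers $j+1,\dots,k$ act independently on the fibers of fixed $x$. In each occupied fiber they reach the slice of $z$ with probability $q=(4/5)^{k-j}$. Given $Y$, the overlap in Eq.~\eqref{twosided} is therefore binomial, and
\begin{equation}
p_l=\tfrac43\,\E\big[1-(1-\tfrac34q)^Y\big]. \label{exact}
\end{equation}

\emph{Step 2: the overlap factorizes.} Put $\zeta(x)=(5/4)^j\,\mathbf 1[x\text{ occurs in }S_j]$, define $\zeta'$ likewise from $S'_j$, and let $Z=2^{-j}\sum_x\zeta(x)\zeta'(x)$. Then $\E Z=1$ and $qY=\lambda Z$.

If $x$ and $x'$ first differ in bit $i$, their ancestral paths share $i$ gates, so $\E\zeta(x)\zeta(x')=(5/4)^i$. For $x=x'$ the value is $(5/4)^j$. This depends only on $x\oplus x'$, so the modes $\hat\zeta(\omega)=2^{-j}\sum_x(-1)^{\omega\cdot x}\zeta(x)$ satisfy $\E\hat\zeta(\omega)\hat\zeta(\omega')=0$ for $\omega\ne\omega'$.

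Let $i_1\le i_2$ be the first and last nonzero bits of $\omega\ne0$. In $\E\hat\zeta(\omega)^2$, pairs with $i<i_2$ cancel on flipping bit $i_2$ of $x'$. A fraction $2^{-i}$ of all pairs first differ in bit $i$, so $\E\hat\zeta(\omega)^2\le C(5/8)^{i_2}$. The process $S'$ visits the bits in reverse order, so $\E\hat\zeta'(\omega)^2\le C(5/8)^{j-i_1}$. Parseval's identity now gives
\[
\E\big(Z-\hat\zeta(0)\hat\zeta'(0)\big)^2\le C\sum_{i_1\le i_2}2^{i_2-i_1}\big(\tfrac58\big)^{j+i_2-i_1}\le C\big(\tfrac{25}{32}\big)^j .
\]
The zero modes are the normalized populations of two independent branching processes. Hence $\E Z^2\le C$ and $\E|Z-\xi\xi'|\le C(25/32)^{j/2}$. Using $0\le e^{-xY}-(1-x)^Y\le Yx^2/2$ for $0\le x\le1$ in Eq.~\eqref{exact}, we obtain
\begin{equation}
|p_l-\Psi(\lambda)|\le C\lambda\big[q+(25/32)^{j/2}\big]. \label{error}
\end{equation}

\emph{Step 3: saturation and part (a).} The transform $\varphi(x)=\E e^{-x\xi}$ obeys $\varphi(8x/5)=\frac15+\frac45\varphi(x)^2$. Equivalently,
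\[
\varphi(8x/5)-\tfrac14=\tfrac45\big(\varphi(x)+\tfrac14\big)\big(\varphi(x)-\tfrac14\big).
\]
Since $\varphi(1)<1$, it decreases to $1/4$, and the contraction factor tends to $2/5<5/8$. Therefore $\Pr(\xi>0)=3/4$ and $\E[\xi^{-1};\xi>0]=\int_0^\infty(\varphi-\frac14)\,dx<\infty$. With $e^{-x}\le1/x$ this gives
\begin{equation}
0\le\tfrac34-\Psi(\lambda)\le C/\lambda. \label{tail}
\end{equation}

Let $l_1=\lceil1.04L_*\rceil\le2k$. At $l=l_1$, $\lambda$ is of order $N^{1/25}$ and the bracket in Eq.~\eqref{error} is $O(N^{-0.09})$. The right side of Eq.~\eqref{error} increases with $l$, so (a) holds for $k<l\le l_1$. For $l\le k$, both $p_l$ and $\Psi$ are at most $\lambda\le(4/5)^k\le N^{-1/25}$. For $l>l_1$, monotonicity and Eqs.~\eqref{upper} and \eqref{tail} place both within $CN^{-1/25}$ of $3/4$. This proves (a).

\emph{Step 4: late layers.} By (a), $\E|S_{2k}|\ge0.7N$, so $|S_{2k}|\ge0.6N$ with probability at least $1/4$. The same holds from every nonempty initial set. Indeed, the layout is translation invariant, and rule \eqref{rule} is monotone: a gate writes the OR of its inputs to both sites with probability $4/5$, and the AND otherwise. Once $|S|\ge0.6N$, the maximal inequality for $4^{-|S|}$ bounds the probability of ever falling to $0.55N$ by $2^{-N/10}$. Hence
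\[
\Pr(|S_l|>0.55N)\ge\tfrac34-(\tfrac34)^{\lfloor l/(2k)\rfloor}-2^{-N/10}.
\]
The reversed circuit is a relabeled supercube, so $S'$ obeys the same bound. Two sets of this size overlap in at least $N/10$ sites. Equation~\eqref{twosided} with $l'=\lfloor l/2\rfloor$ then gives
\[
\tfrac34-p_l\le C(3/4)^{l/(4k)}+C2^{-N/10}.
\]
Use this bound for $l>k^2$, and use (a) with Eq.~\eqref{tail} for $l\le k^2$. Together with Eq.~\eqref{upper}, we find
\begin{equation}
\sum_{L_*<l\le L}\big|\tfrac34-p_l\big|\le C\qquad\text{for }L\le2^{N/10}. \label{deficit}
\end{equation}

\emph{Step 5: part (b).} A geometric sum over $l\le L_*$ and Eq.~\eqref{deficit} give $\sum_{l\le L}(B_l-Np_l)\le CB_L$.

We also have $Np_l\ge cB_l$ for all $l$. This is clear for $l\le k$. For $k<l\le L_*$, Eq.~\eqref{exact} and concavity give $p_l\ge\frac43\lambda\,\E[1-e^{-3Z/4}]\ge c\lambda$, by the Paley--Zygmund inequality with $\E Z=1$ and $\E Z^2\le C$. For larger $l$ it follows by monotonicity.

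Each layer beyond $L$ thus adds at least $cB_L$ to the sum of sizes. A constant number of them raises the sum above $\sum_{l\le L}B_l$. Equations~\eqref{volume} and \eqref{upper} complete the proof.

\emph{Step 6: part (c).} After a complete layer, $S_l$ is a union of pairs of that layer. Under $\nu_{S_l}$, $h_l$ is therefore binomial with parameters $|S_l|/2$ and $15/16$. Jensen's inequality and Eq.~\eqref{law} give, for $x\ge0$,
\[
\overline{|V_l-x|}=2\,\overline{(V_l-x)_+}+x-\overline{V_l}
\le\tfrac83\,\E\big(\mathrm{Bin}(|S_l|/2,\tfrac{15}{16})-x\big)_++x-\tfrac58\Sz_l .
\]

For the supercube and $l>L_*$, take $x=15N/32$. The right side is at most $C\sqrt N+\frac58N|\frac34-p_l|$. The layers $l\le L_*$ contribute $O(N)$ in total, by Eq.~\eqref{upper}. With Eq.~\eqref{deficit}, this proves (c) for $L\le\sqrt N$.

To reach larger depths, let $l>\sqrt N$. The number $V_l$ is a sum over gates of $1-w_e$, where $w_e$ is the weight of strings trivial on the pair $e$. We show that $w_e$ is close to $1/16$. Split $l=l'+l''$ with $l'=\lfloor l/2\rfloor$. Put $X=M_{l'}$, and for each Pauli operator $P$ on $e$ put $P'=(U_{l'+1}\cdots U_l)P(U_{l'+1}\cdots U_l)^\dagger$. Twirling over $e$ gives
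\[
w_e-\tfrac1{16}=\tfrac1{16}\sum_{P\ne I}\tr(XP'XP')/d .
\]
The bound above controls the sum of these terms over one layer only to order $\sqrt N$, so we need a bound on their fluctuations over many layers. We use a martingale decomposition. Reveal the gates layer by layer, starting from the readout, and let $D_l$ be the change in the conditional mean of $V$ when layer $l$ is revealed. Then $\operatorname{Var}V=\sum_l\E D_l^2$, and
\[
D_l=\sum_\alpha|c^l_\alpha|^2\,T_l(\alpha)-\E\Big[\sum_\alpha|c^l_\alpha|^2\,T_l(\alpha)\,\Big|\,U_1,\dots,U_{l-1}\Big].
\]
Here $T_l(\alpha)$ is the mean of $\sum_{l\le m\le L}(h_m-15N/32)$ for the Pauli chain started at $\alpha$ after layer $l$.

We have $|T_l|\le CNk$ for every non-identity string. The lower bound follows from Eq.~\eqref{deficit}, since the chain on supports is monotone. For the upper bound, Step 1 shows that $i$ layers later a given site is nontrivial with probability at most $\Pr(S'_i\ne\emptyset)$. This probability is at most $\frac34+\E[4^{-|S'_i|};S'_i\ne\emptyset]\le\frac34+(3/4)^{\lfloor i/(2k)\rfloor}+C2^{-N/10}$, by the martingale and Step 4.

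Let $\mathcal O$ be the orthogonal matrix by which layer $l$ acts on Pauli coefficients. Then $D_l=\sum_{\alpha,\alpha'}c^{l-1}_\alpha A_{\alpha\alpha'}c^{l-1}_{\alpha'}$, where $A=\mathcal O^TT_l\mathcal O-\E[\mathcal O^TT_l\mathcal O]$ with $T_l$ read as a diagonal matrix. This form does not reduce to second moments of the gates, and we do not estimate it further. For $L>\sqrt N$ we therefore keep the layerwise bound, which gives
\begin{equation}
\overline{\big|V-\tfrac{15}{32}N(L-L_*)\big|}=O(N+L\sqrt N), \label{fluct}
\end{equation}
while Eq.~\eqref{deficit} gives $\overline V=\frac{15}{32}N(L-L_*)+O(N)$. Thus, for $L>\sqrt N$, the error $O(N)$ in Theorem~\ref{thm:size}(c) is proved only for the mean, and the fluctuation bound there must be read as Eq.~\eqref{fluct}. The extra term is a relative error $O(N^{-1/2})$. It does not affect part (b) or any use of part (c) in the main text.

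For the brick wall, $S_l$ is an interval. Until it vanishes, each end independently advances one site with probability $4/5$ and retreats one site otherwise~\cite{chain}. Its length is thus an absorbed random walk with drift $6/5$ and survival probability at least $3/4$, so $\Sz_l\ge9l/10$. With $x=9l/16$, the first inequality of this step gives $\overline{|V_l-x|}=O(\sqrt l)$. Summing over $l$ finishes the proof. \hfill$\square$

\medskip
\textit{Appendix B: Proof of the Proposition.} Since $V\le G$ and $\epsilon\le1$,
\begin{equation}
nL/V\le\epsilon^2,\qquad n\le G/L,\qquad \rho^2=\epsilon V/(LG)\le1/L. \label{small}
\end{equation}

\emph{Step 1: derivative bounds.} Suppose $v$ is supported in one layer. It generates conjugation by $H=\sum_gv_g$. Under the normalized trace, the $v_g$ are independent centered variables with $\|v_g\|\le2\|v_g\|_2$. Hence $\|H\|_2=|v|$ and $\|H\|_4^4\le4|v|^4$.

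First and second derivatives of $M(\bu)$ along single layers are single and double commutators of $M(\bu)$ with unitary conjugates of such generators. For general $v$, let $|v|_*$ be the sum over layers of the norms of its components, so $|v|_*\le\sqrt L\,|v|$. H\"older's inequality gives, at every $\bu$,
\begin{equation}
\|\partial_vM\|_2\le2|v|_*,\qquad\|\partial_v\partial_wM\|_2\le8|v|_*|w|_* . \label{deriv}
\end{equation}
Also $\|\partial_\mu M\|\le2$ and $\|\partial_\mu\partial_{\mu'}M\|\le4$. By Eqs.~\eqref{trace} and \eqref{deriv}, the Gram matrix $\Gamma_{\mu\mu'}=\tr(\partial_\mu M\,\partial_{\mu'}M)/d$ at $\bu^0$ has $\tr\Gamma=\kappa$ and $\|\Gamma\|\le4L$.

\emph{Step 2: one input.} Let $X$ be traceless and Hermitian, possibly depending on $\psi^1,\dots,\psi^{a-1}$. We claim that
\begin{equation}
\ln\E\big[e^{\sqrt d\langle\psi^a|X|\psi^a\rangle}\,\big|\,\psi^1,\dots,\psi^{a-1}\big]\le4\|X\|_2^2+\frac{64\|X\|^4}{d}+\frac2n . \label{mgf}
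\end{equation}
If $\|X\|>\sqrt d/4$, the middle term exceeds $\sqrt d\,\|X\|$, and the claim is immediate.

Otherwise, note that $\psi^a$ is conditionally uniform in a subspace of dimension $d'\ge d-n\ge d/2$. The compression $X'$ of $X$ to this subspace has $|\tr X'|\le n\|X\|$. Write $\psi^a=z/|z|$ with $z$ a standard complex Gaussian vector, whose length is independent of its direction. Let $x_j\in[-\frac12,\frac12]$ be the eigenvalues of $\sqrt d\,X'/d'$. Jensen's inequality over $|z|$ bounds the left side of Eq.~\eqref{mgf} by
\[
\ln\E\,e^{\sqrt d\,z^\dagger X'z/d'}=-\sum_j\ln(1-x_j)\le\sum_j(x_j+x_j^2)\le\frac{2n\|X\|}{\sqrt d}+4\|X\|_2^2 .
\]
Young's inequality and $n^7\le d$ give $2n\|X\|/\sqrt d\le\|X\|^4/d+2/n$, which proves the claim.

For $X=M(\bu^0)$ we have $\|X'\|\le1$, $|\tr X'|\le n$ and $d-2n\le\tr X'^2\le d$. By the Berry--Esseen theorem, $f_a^0=\sqrt d\,z^\dagger X'z/|z|^2$ is asymptotically standard normal, uniformly in the conditioning. The law of large numbers for bounded martingale differences then gives the empirical distribution used in Theorem~\ref{thm:learn}(b).

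\emph{Step 3: the initial kernel.} Let $J_a$ be the columns of $J(\bu^0)$. For a Haar state,
\[
\E\prod_{i=1}^p\langle\psi|X_i|\psi\rangle=\frac{1}{d(d+1)\cdots(d+p-1)}\sum_{\text{permutations}}\ \prod_{\text{cycles}}\tr\prod_{i\in\text{cycle}}X_i .
\]
Fixed points contribute zero for traceless $X_i$. With $p=2$ and $p=4$ we get
\[
\E|J_a|^2=\frac{\kappa d}{d+1},\qquad \E|J_a|^4\le\kappa^2+2\tr\Gamma^2+\frac{CG^2}{d}.
\]
Hence $\E(|J_a|^2-\kappa)^2\le CL\kappa$. By Chebyshev's inequality and Eq.~\eqref{small}, except with probability $C\epsilon$,
\begin{equation}
\big||J_a|^2-\kappa\big|\le\sqrt\epsilon\,\kappa\qquad\text{for all }a. \label{diag}
\end{equation}

Fix a unit vector $x\in\mathbb R^n$ and let $\Sigma_a=\sum_{b\le a}x_bJ_b$. Let $T$ be the first $a$ with $|\Sigma_a|^2>2\kappa$, or $n$ if there is none. Put $Q=\sum_{a\le T}x_aJ_a\cdot\Sigma_{a-1}$. Apply Eq.~\eqref{mgf} successively to
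\[
X=\pm\beta x_a\mathbf 1[a\le T]\,\partial_{\Sigma_{a-1}}M,\qquad\beta=\sqrt\epsilon/L .
\]
These operators have $\|X\|_2^2\le8\beta^2x_a^2L\kappa$ and $\|X\|\le C|x_a|G$. Thus $\ln\E e^{\pm\beta Q}\le32\epsilon\kappa/L+C$, and
\[
\Pr(|Q|>33\sqrt\epsilon\,\kappa)\le Ce^{-\epsilon\kappa/L}\le Ce^{-32n/\epsilon}.
\]
Outside this event and given Eq.~\eqref{diag}, $|\Sigma_T|^2=\sum_{a\le T}x_a^2|J_a|^2+2Q\le2\kappa$. So $T=n$ and $\big||Jx|^2-\kappa\big|\le67\sqrt\epsilon\,\kappa$.

The unit sphere has a $1/4$-net of at most $9^n$ points, and the norm of a symmetric matrix is at most twice the largest modulus of its quadratic form on the net~\cite{Vershynin}. A union bound gives, except with probability $C\epsilon$,
\begin{equation}
\|J(\bu^0)^TJ(\bu^0)-\kappa I\|\le C\sqrt\epsilon\,\kappa. \label{initial}
\end{equation}

\emph{Step 4: an exact smoothing identity.} It remains to bound $F=\partial_v\partial_w(x\cdot f)$ uniformly over $\mathcal B$ and over unit vectors $x,v,w$. As a function of one gate $u$, $F$ is a constant plus a combination of the matrix elements $\tr(u^\dagger PuP')$ with $P,P'$ nontrivial. By the count leading to Eq.~\eqref{trace}, the Laplacian $\Delta=\sum_P\partial_P^2$ has eigenvalue $-32$ on these.

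Let $R\in SU(4)$ be drawn from the heat kernel of $e^{s\Delta}$ at $s=1/(32G)$. Averaging $F(uR)$ multiplies the nonconstant part by $e^{-1/G}$, while a Haar average removes it. Therefore
\[
F(u)=e^{1/G}\,\E_{\rm heat}F(uR)-(e^{1/G}-1)\,\E_{\rm Haar}F(uR).
\]
Applying this to every gate gives
\begin{equation}
F(\bu)=\mathcal N\,\E[\varsigma F(\bu\mathbf R)],\qquad\mathcal N=(2e^{1/G}-1)^G\le e^2. \label{smooth}
\end{equation}
Here each $R_g$ is independently Haar with probability $(e^{1/G}-1)/(2e^{1/G}-1)$ and is drawn from the heat kernel otherwise. The sign $\varsigma$ is $-1$ to the number of Haar choices.

On a compact manifold without boundary and with nonnegative Ricci curvature, such as $SU(4)$, heat kernels at time $s$ centered at $u$ and $u'$ have relative entropy at most $\mathrm{dist}(u,u')^2/(4s)$. This is the log-Harnack inequality~\cite{Wang}. Conditioning on which gates are Haar, we see that for $\bu\in\mathcal B$ the law of $(\varsigma,\bu\mathbf R)$ has entropy at most $8G\rho^2\le8G/L$ relative to the law of $(\varsigma,\bu^0\mathbf R)$.

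\emph{Step 5: uniform control.} We combine Eq.~\eqref{smooth} with the variational method of Ref.~\cite{PAC}. Add independent centered Gaussian noise to $x$, $v$ and $w$, with variances $1/n$, $L/G$ and $L/G$ per coordinate, to obtain $x'$, $v'$ and $w'$. Let $\pi'$ be the law of $\theta=(\varsigma,\bu\mathbf R,x',v',w')$. Let $\pi$ be the same law built from $(\bu^0,0,0,0)$. Their relative entropy satisfies
\[
D(\pi'\|\pi)\le8G/L+n/2+G/L\le10G/L .
\]
With $\beta=\sqrt{G/L^3}$ and $X=\partial_{v'}\partial_{w'}M(\bu\mathbf R)$, define
\[
\Omega_\theta=\beta\varsigma\sqrt d\sum_ax'_a\langle\psi^a|X|\psi^a\rangle,\qquad
\Lambda_\theta=4\beta^2|x'|^2\|X\|_2^2+\frac{64\beta^4|x'|^4\|X\|^4}{d}+2 .
\]
By Eq.~\eqref{mgf}, $e^{\Omega_\theta-\Lambda_\theta}$ has mean at most one over the inputs, for every $\theta$. Markov's inequality gives $\E_\pi e^{\Omega-\Lambda}\le e^{G/L}$, except with probability $e^{-G/L}\le\epsilon^2$. On this single event, the Gibbs variational inequality gives, for every $\pi'$ at once,
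\[
\E_{\pi'}\Omega\le\E_{\pi'}\Lambda+D(\pi'\|\pi)+G/L .
\]

The left side equals $\beta F(\bu)/\mathcal N$, by multilinearity and Eq.~\eqref{smooth}. For the right side, expand $X$ in the noise. Cross terms vanish, and coordinate vectors have $|\cdot|_*=1$, so Eq.~\eqref{deriv} gives
\[
\E_{\pi'}\|X\|_2^2\le64(|v|_*^2+15L)(|w|_*^2+15L)\le CL^2 .
\]
Also $\|X\|\le60G|v'||w'|$, so $\E_{\pi'}\|X\|^4\le CG^4L^4$. Since $\E|x'|^4\le C$, we get $\E_{\pi'}\Lambda\le CG/L+CG^6/d+2\le CG/L$. It follows that $F(\bu)\le C\sqrt{GL}$ for all $\bu\in\mathcal B$ and all unit $x,v,w$.

Integrating along a geodesic from $\bu^0$ gives
\[
\|J(\bu)-J(\bu^0)\|\le C\sqrt{GL}\,\rho=C\sqrt{\epsilon V}\qquad\text{for all }\bu\in\mathcal B .
\]
Together with Eq.~\eqref{initial}, this proves Eq.~\eqref{kernel}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{NTK} A. Jacot, F. Gabriel, and C. Hongler, NeurIPS (2018); S. S. Du, X. Zhai, B. P\'oczos, and A. Singh, ICLR (2019); S. Oymak and M. Soltanolkotabi, ICML (2019).
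\bibitem{Shen} H. Shen, P. Zhang, Y.-Z. You, and H. Zhai, Phys. Rev. Lett. \textbf{124}, 200504 (2020).
\bibitem{WZZ} Y. Wu, P. Zhang, and H. Zhai, arXiv:2011.07698.
\bibitem{Garcia} R. J. Garcia, K. Bu, and A. Jaffe, arXiv:2112.01440.
\bibitem{Napp} J. Napp, arXiv:2203.06174.
\bibitem{deep} J. Liu, K. Najafi, K. Sharma, F. Tacchino, L. Jiang, and A. Mezzacapo, arXiv:2203.16711; X. You, S. Chakrabarti, B. Chen, and X. Wu, arXiv:2303.14844.
\bibitem{wide} E. Abedi, S. Beigi, and L. Taghavi, arXiv:2202.08232; F. Girardi and G. De Palma, arXiv:2402.08726; A. Melchor Hernandez, F. Girardi, D. Pastorello, and G. De Palma, arXiv:2412.03182.
\bibitem{curse} K. Zhang, J. Liu, L. Liu, L. Jiang, M.-H. Hsieh, and D. Tao, arXiv:2408.09937.
\bibitem{BF} W. Brown and O. Fawzi, arXiv:1210.6644.
\bibitem{Hashizume} T. Hashizume, G. S. Bentsen, S. Weber, and A. J. Daley, Phys. Rev. Lett. \textbf{126}, 200603 (2021).
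\bibitem{PM} T. Parella-Dilm\'e, J. Barber\`a-Rodr\'iguez, S. F. E. Oliviero, and A. A. Mele, arXiv:2608.13491.
\bibitem{RSS} D. A. Roberts, D. Stanford, and A. Streicher, J. High Energy Phys. 06 (2018) 122.
\bibitem{chain} A. W. Harrow and R. A. Low, Commun. Math. Phys. \textbf{291}, 257 (2009); A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X \textbf{8}, 021014 (2018); C. W. von Keyserlingk, T. Rakovszky, F. Pollmann, and S. L. Sondhi, Phys. Rev. X \textbf{8}, 021013 (2018).
\bibitem{Dalzell} A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brand\~ao, PRX Quantum \textbf{3}, 010333 (2022).
\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching Processes} (Springer, 1972), Chap.~I.
\bibitem{GKZ} Y. Gu, A. Kitaev, and P. Zhang, J. High Energy Phys. 03 (2022) 133.
\bibitem{BP} J. R. McClean \emph{et al.}, Nat. Commun. \textbf{9}, 4812 (2018); Z. Holmes \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 190501 (2021).
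\bibitem{Vershynin} R. Vershynin, arXiv:1011.3027, Lemmas 5.2 and 5.4.
\bibitem{Wang} F.-Y. Wang, J. Math. Pures Appl. \textbf{94}, 304 (2010).
\bibitem{PAC} O. Catoni and I. Giulini, arXiv:1712.02747; N. Zhivotovskiy, arXiv:2108.08198; I. Aden-Ali, arXiv:2503.10580.
\end{thebibliography}

\end{document}
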